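\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\duc}{\mathsf{dist}_{\mathsf{UC}}}
\newcommand{\dint}{\mathsf{dist}_{\mathsf{int}}}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Tolerant Testing of Intersecting and Union-Closed Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of queries needed to estimate how far a function $f:\zo^n\to\zo$ is from being \emph{union-closed}, or from being \emph{intersecting}. Chen, De, Li, Nadimpalli and Servedio showed that each property can be tested with $2^{\tilde O(\sqrt n)}$ queries at any inverse-polynomial distance, and proved lower bounds against non-adaptive testers. We prove lower bounds for distance estimation that hold against adaptive, two-sided and even quantum algorithms:
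\begin{itemize}
\item For every constant $C$ and every $1/\sqrt n\le\eps\le\eps_0(C)$, distinguishing functions that are $\eps$-close to union-closed from those that are $C\eps$-far requires $2^{\Omega(\sqrt n/\eps)}$ queries.
\item Estimating the distance to intersectingness to within $\pm n^{-5}$ requires $2^n/\poly(n)$ queries.
\end{itemize}
We also show that $n^{O(\sqrt n/\eps)}$ random samples suffice to estimate the distance to union-closedness to within $\pm\eps$. Tolerant testing of union-closedness therefore has query complexity $2^{\tilde\Theta(\sqrt n/\eps)}$, and up to a logarithm in the exponent nothing is better than learning the function.
\end{abstract}

\section{Introduction}

A Boolean function $f:\zo^n\to\zo$ describes a family of subsets of $[n]$, so each classical condition on set systems gives a property testing problem. The best understood is monotonicity, which can be tested with $\tilde O(\sqrt n/\eps^2)$ queries \cite{KMS}. Chen, De, Li, Nadimpalli and Servedio \cite{CDLb} began the study of two others. A family is \emph{intersecting} if no two of its members are disjoint, and \emph{union-closed} if it contains the union of any two of its members. They showed the following.
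\begin{itemize}
\item Both properties can be tested with $\poly(n^{\sqrt{n\log(1/\eps)}},1/\eps)$ queries, by searching the neighborhood of a random point for a violation.
\item Two-sided non-adaptive testers need $2^{\Omega(n^{1/4}/\sqrt\eps)}$ queries for intersectingness and $n^{\Omega(\log(1/\eps))}$ queries for union-closedness, for suitable ranges of $\eps$.
\end{itemize}
The lower bounds work by hiding a small set of variables, and do not apply to adaptive algorithms. The testers reject as soon as they see one violation, so they may reject a function that is extremely close to having the property.

\medskip\noindent{\bf This Work.}
We consider \emph{tolerant} testing \cite{PRR}, in which functions close to the property must be accepted. This is the problem of estimating the distances $\duc(f)$ and $\dint(f)$ from $f$ to the nearest union-closed and the nearest intersecting function. Since violations of both properties can be found locally, one might expect a local search to estimate these distances too, especially if it is adaptive. We show that it cannot, and for union-closedness we determine the complexity up to a logarithmic factor in the exponent.

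\subsection{Main Results}

\noindent{\bf Positive Result: Estimating the Distance from Samples.}
Standard learning arguments give a baseline.

\begin{theorem}[Distance estimator for union-closedness]\label{thm:ub}
For every $0<\eps<1$, there is an algorithm that sees the values of $f$ at $n^{O(\sqrt n/\eps)}$ uniformly random points and, with probability at least $2/3$, estimates $\duc(f)$ to within $\pm\eps$.
\end{theorem}

\noindent{\bf Negative Results: Lower Bounds for Adaptive Algorithms.}
Our main result is that this baseline is essentially optimal, even for a crude approximation.

\begin{theorem}[Adaptive lower bound for union-closedness]\label{thm:uc}
For every integer $C\ge2$ there is an $\eps_0>0$ such that the following holds for all large $n$ and all $1/\sqrt n\le\eps\le\eps_0$. Any algorithm that distinguishes $\duc(f)\le\eps$ from $\duc(f)\ge C\eps$ with probability $2/3$ must make $2^{\Omega_C(\sqrt n/\eps)}$ queries to $f$. The algorithm may be adaptive and quantum.
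\end{theorem}

At $\eps=1/\sqrt n$, standard testing takes $2^{\tilde O(\sqrt n)}$ queries \cite{CDLb}, while approximating the distance to within any constant factor takes $2^{\Omega(n)}$. Complementing all inputs shows that Theorems~\ref{thm:ub} and~\ref{thm:uc} also hold for intersection-closed families, that is, for Horn functions.

No such theorem holds for monotonicity or intersectingness. There the distance is the normalized size of a minimum vertex cover in a graph of violating pairs. On the middle layers that graph has degree $2^{\tilde O(\sqrt n)}$, so the algorithm of \cite{YYI} gives a $2$-approximation, with additive error $1/\poly(n)$, using $2^{\tilde O(\sqrt n)}$ queries. For intersectingness, however, a purely additive approximation requires reading an inverse-polynomial fraction of the truth table.

\begin{theorem}[Adaptive lower bound for intersectingness]\label{thm:int}
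Any algorithm that estimates $\dint(f)$ to within $\pm n^{-5}$ with probability $2/3$ must make $\Omega(2^n/n^{9/2})$ queries to $f$. The algorithm may be adaptive and quantum.
\end{theorem}

Both lower bounds concern tolerant testers. We do not resolve the adaptive complexity of the standard testing problems; see Section~\ref{sec:disc}.

\subsection{Techniques}

\noindent{\bf Lower Bounds.}
We do not hide any variables. Everything about our hard functions is public except the right-hand side of a linear system, and each value of the function depends on at most one equation. The system is either satisfiable or far from satisfiable, and small sets of equations have exactly the same distribution in the two cases. This is why adaptivity does not help. The work lies in placing a very large system inside the cube.

For intersectingness we route the constraints along long induced paths, which loses polynomial factors in the distance. Theorem~\ref{thm:uc} cannot afford this. There each unknown is a term of width $\Theta(\sqrt n/\eps)$ in a monotone DNF, and each equation sits on the points that satisfy exactly two terms. The constraint graph must then meet three requirements that pull against each other:
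\begin{enumerate}
\item Adjacent terms differ in $O(1)$ variables, so that the equations occupy enough of the cube.
\item A typical point of a term satisfies no other term.
\item The graph has large constant degree, but its subgraphs of size up to $2^{\Omega(\sqrt n/\eps)}$ have much smaller average degree.
\end{enumerate}
Independent random terms fail the first requirement. An expander would meet the third, but any Lipschitz map from an expander to the cube crowds most vertices into a ball of constant radius. We show that the $\mathbb Z_2$-homology cover of a small Ramanujan graph meets all three.

Finally, a gadget on constantly many variables makes the cheapest repair delete a short list of labels at each unknown, and forces the lists at the two ends of an equation to contain a solution. One deletion per unknown suffices for a satisfiable system, while a random system needs arbitrarily many. This gives the factor $C$.

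\medskip\noindent{\bf Algorithm.}
Union-closed functions have total influence $O(\sqrt n)$, so the class has a small net. We estimate the distance from $f$ to every member of the net using one sample.

\subsection{Related Work}

Random monotone DNFs were introduced by Talagrand \cite{Tal} and brought to property testing by Belovs and Blais \cite{BB}. We take from \cite{PRW,CDLa,CDLb} the division into control and action variables, and from \cite{CDLa,CDLb} the use of width $\sqrt n/\eps$. The linear-system method for adaptive lower bounds is due to Bogdanov, Obata and Trevisan \cite{BOT}, and large-alphabet versions appear in \cite{Tul}. Homology covers were used in \cite{AGS,Ost} to construct graphs of large girth that embed well in $\ell_1$. Our analysis through random signings follows the approach to lifts in \cite{BL,ACKM}. The algorithm combines an observation of Karpas \cite{Kar} with the method of Bshouty and Tamon \cite{BT}.

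Fischer and Fortnow \cite{FF} separated tolerant from standard testing using properties designed for the purpose. For tolerant monotonicity testing, \cite{CDLa} proved a non-adaptive lower bound of $2^{\Omega(n^{1/4}/\sqrt\eps)}$. For $k$-juntas, Chen and Patel \cite{CP} and Tal and Yuan \cite{TY} proved adaptive lower bounds of $k^{\Omega(\log(1/\eps))}$ at gap $\eps$. Black \cite{Bla} proved a $2^{\Omega(\sqrt n/\eps)}$ lower bound for testing monotonicity from random samples, and Naik \cite{Nai} an $\Omega(n^2)$ lower bound for testing union-closedness from quantum examples. We know of no published superpolynomial lower bound against adaptive queries for either of our two properties.

\section{Preliminaries}

We identify strings in $\zo^n$ with subsets of $[n]$ and write $|x|$ for Hamming weight. The distance between two functions is the fraction of inputs on which they differ. For a set $U$ of vertices in a graph, $e(U)$ is the number of edges inside $U$.

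\subsection{Lower Bounds for Adaptive Algorithms}

The acceptance probability of a $q$-query algorithm, classical or quantum, is a polynomial of degree at most $2q$ in the truth table of its input \cite{BBC}. This gives the following.

\begin{fact}\label{fact:poly}
Suppose the values of a random function on any $t$ inputs have the same joint distribution under $\Dyes$ as under $\Dno$. Then an algorithm making at most $t/2$ queries accepts with the same probability under both.
\end{fact}

We use the graphs of Lubotzky, Phillips and Sarnak. The claim about their sizes follows from the prime number theorem in arithmetic progressions.

\begin{theorem}[\cite{LPS}]\label{thm:lps}
Let $d-1$ be a prime congruent to $1$ modulo $4$. For every large enough $X$ there is a connected $d$-regular bipartite graph $\Gamma$ on $w\in[X/2,X]$ vertices that has girth at least $\log_dw$ and whose eigenvalues other than $\pm d$ have absolute value at most $2\sqrt d$.
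\end{theorem}

\subsection{A Linear System on a Locally Sparse Graph}\label{sec:csp}

Given an integer $\ell\ge1$, fix $d$ as in Theorem~\ref{thm:lps}, large enough that
\[
d\ge4^8\ell^4\qquad\text{and}\qquad d\ge32r\ell,\quad\text{where }r:=\lceil11d^{5/6}\rceil.
\]
Fix a finite field $\F$ with $|\F|\ge d$. A \emph{label} is a polynomial over $\F$ of degree less than $r$. Let $\Sigma$ be the set of labels and $K:=|\Sigma|=|\F|^r$.

Let $G$ be a $d$-regular bipartite graph with edge set $E(G)$. We call $G$ \emph{$t$-sparse} if $2e(U)\le r|U|$ whenever $|U|\le t$. By K\H{o}nig's theorem we may fix colors $c_e\in\F$ so that the edges at each vertex have distinct colors. A vector $b\in\F^{E(G)}$ specifies the system
\[
\sigma_u(c_e)+\sigma_v(c_e)=b_e\qquad\text{for every edge }e=uv,
\]
whose unknowns are labels $\sigma_v\in\Sigma$. A \emph{planted} $\bm b$ is obtained by choosing independent uniform labels and computing the left-hand sides. An assignment of a list of labels to each vertex \emph{covers} an edge if its equation has a solution drawn from the lists of its two endpoints. We call $b$ \emph{sound} if every assignment of lists of size at most $\ell$ covers at most a quarter of the edges.

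\begin{lemma}\label{lem:csp}
(i) If $G$ is $t$-sparse, then any $t/2$ or fewer coordinates of a planted $\bm b$ are independent and uniform. (ii) A uniformly random $\bm b$ is sound with probability at least $1-2^{-|E(G)|}$.
\end{lemma}

\begin{proof}
(i) A nonempty set $J$ of at most $t/2$ edges touches at most $t$ vertices, so some vertex $v$ lies on between $1$ and $r$ edges of $J$. The values of $\bm\sigma_v$ at the colors of these edges are independent and uniform, even given all other labels. The remaining edges of $J$ do not involve $\bm\sigma_v$, and the claim follows by induction.

(ii) Write $m=|E(G)|$. There are $2m/d$ vertices, so there are at most $K^{4\ell m/d}\le|\F|^{m/8}$ assignments of lists. A fixed assignment covers the edges independently, each with probability at most $\ell^2/|\F|$. The failure probability is thus at most $|\F|^{m/8}\,2^m(\ell^2/|\F|)^{m/4}\le2^{-m}$.
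\end{proof}

\section{Lower Bound for Intersecting Families}

We prove Theorem~\ref{thm:int}. We may assume that $n=2k+1$, by leaving one element of the ground set unused if necessary. The \emph{odd graph} has the $k$-subsets of $[n]$ as vertices, with disjoint sets adjacent. If $f$ is supported on $k$-sets, then $2^n\dint(f)$ is the vertex cover number of the subgraph induced by $f^{-1}(1)$.

\subsection{Routing in the Odd Graph}

An \emph{odd subdivision} of a graph replaces each edge by a path of odd length.

\begin{lemma}\label{lem:route}
Let $\mathcal G$ be a graph with $N=O(\binom nk/n^4)$ vertices, maximum degree $O(1)$, and no isolated vertices. After deleting $O(N/n)$ vertices of $\mathcal G$, some odd subdivision of what remains is an induced subgraph of the odd graph.
\end{lemma}

\begin{proof}
Map the vertices to independent uniform $k$-sets. Consider an edge whose ends are mapped to $x$ and $y$, and let $u=|x\cap y|$. List $x\cap y$ as $i_1,\dots,i_u$ and $[n]\setminus(x\cup y)$ as $j_1,\dots,j_{u+1}$, both in random order. Let $I_t$ and $J_t$ be the initial segments of length $t$ (or the whole list, if it is shorter). For $0\le t\le u$ put
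\[
x_{2t}:=(x\setminus I_t)\cup J_t,\qquad x_{2t+1}:=[n]\setminus\big((x\setminus I_t)\cup J_{t+1}\big).
\]
This is a walk from $x_0=x$ to $x_{2u+1}=y$. Its even vertices contain $x\setminus y$, while its odd vertices avoid $x\setminus y$ and contain $y\setminus x$. Moreover $x_{2t'}$ is disjoint from $x_{2t+1}$ only if $t'\in\{t,t+1\}$. So the walk is an induced path unless $x=y$. Reversing both lists reverses the path, so its distribution is symmetric in the two ends.

Say that two paths \emph{conflict} if a vertex of one is equal or adjacent to a vertex of the other, not counting a shared end. The paths of two disjoint edges are independent, and each of their vertices is uniform. They therefore conflict with probability $O(n^3/\binom nk)$.

Now take two paths from $x$, to $y$ and to $y'$, and use primes for the second. Except with probability $2^{-\Omega(n)}$, the sets $x\setminus(y\cup y')$ and $(y\cap y')\setminus x$ are nonempty and all four lists have length at most $2k/3$. In that case vertices of equal parity are not adjacent, and vertices of opposite parity are not equal. Up to exchanging the paths, a conflict then has one of the forms
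\[
x_{2t}=x'_{2t'},\qquad x_{2t-1}=x'_{2t'-1},\qquad x_{2t}\cap x'_{2t'+1}=\emptyset,
\]
with $t\ge1$. The first two give $J_t=J'_t$. The third gives $J_t\subseteq J'_{t'+1}$ and $I'_{t'}\subseteq I_t$, so $t'\le t$. In all cases $J_t\subseteq J'_{t+1}$. Given $x$ and their lengths, the two $j$-lists are independent uniform sequences of distinct elements of $[n]\setminus x$. Hence a conflict has probability at most
\[
2^{-\Omega(n)}+\sum_{1\le t\le2k/3}(t+1)\Big/\binom{k+1}{t}=O(1/n).
\]
Altogether, each path has equal ends or is in a conflict with probability $O(1/n)$. Fix an outcome with $O(N/n)$ such paths, and delete both ends of each.
\end{proof}

\subsection{The Hard Distributions}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Take $\ell=1$ and let $\Gamma$ be given by Theorem~\ref{thm:lps} with $w=\Theta(\binom nk/n^4)=\Theta(2^n/n^{9/2})$. The eigenvalue bound gives $2e(U)\le2\sqrt d\,|U|+d|U|^2/w$, so $\Gamma$ is $(w/d)$-sparse. We use the system of Section~\ref{sec:csp} on $\Gamma$.

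As in \cite{FGL}, let $\mathcal G$ have one vertex for each edge of $\Gamma$ together with a pair of labels for its ends. Two vertices are adjacent if they give different labels to some vertex of $\Gamma$. Call a vertex \emph{active} for $b$ if its labels solve the equation of its edge. The number of active vertices does not depend on $b$. The largest independent set of active vertices has size $|E(\Gamma)|$ if $b$ is planted, and at most $|E(\Gamma)|/4$ if $b$ is sound. So the vertex cover number of the active subgraph differs by $\Omega(w)$ between the two cases. The gap persists in the graph $\mathcal G'$ left by Lemma~\ref{lem:route}, since only $O(w/n)$ vertices are deleted.

Fix the embedded subdivision of $\mathcal G'$. Let $f_b$ be $1$ on all internal vertices of the paths and on the active vertices of $\mathcal G'$, and $0$ elsewhere. On a path with $2u$ internal vertices, a vertex cover must contain $u$ of them, and $u$ suffice exactly when some end is inactive or in the cover. A further internal vertex can always be traded for an end. Thus $2^n\dint(f_b)$ is the vertex cover number of the active subgraph of $\mathcal G'$ plus a quantity independent of $b$ (cf.\ \cite{Pol}).

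It follows that $\dint(f_b)$ is larger by $\Omega(n^{-9/2})$ for every sound $b$ than for every planted $b$. By Lemma~\ref{lem:csp}(ii), an estimator with error $n^{-5}$ distinguishes planted from uniform $\bm b$. Each value of $f_b$ depends on at most one coordinate of $b$, so Lemma~\ref{lem:csp}(i) and Fact~\ref{fact:poly} show that this takes $\Omega(w)$ queries.
\end{proof}

\section{Lower Bound for Union-Closed Families}

We now prove Theorem~\ref{thm:uc}. Let $\ell:=1152C$, and take $d,r,\F,\Sigma,K$ from Section~\ref{sec:csp}. Choose integers $B$ and $h$ with
\[
2^B\ge64d^2\qquad\text{and}\qquad2^{h-3K}\ge\ell\,2^B,
\]
and set
\[
h':=h(K-2)+2K,\qquad\omega:=2^{h+h'},\qquad a:=2K(1+h+h'),\qquad\gamma:=\omega/2^a\le2^{-B}.
\]
These constants depend only on $C$. An input is a pair $(x,\alpha)$, where $x$ consists of $m:=n-a$ \emph{control} bits and $\alpha$ of $a$ \emph{action} bits.

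Let $\eps_0:=\gamma/20$ and $L:=\lfloor2\eps\sqrt m/\gamma\rfloor$. For $1/\sqrt n\le\eps\le\eps_0$ and large $n$ we have $B\le L\le\sqrt m/10$. Let $\Gamma=(V,E)$ be given by Theorem~\ref{thm:lps} with $X=m/(50BdL)$, and let $W:=B|E|$. Then
\begin{equation}\label{eq:params}
w=|V|=\Omega_C(\sqrt n/\eps)\qquad\text{and}\qquad LW\le m/100.
\end{equation}

\subsection{The Constraint Graph}

\begin{definition}[Homology cover]
Fix $v_0\in V$. The vertices of $H$ are the sets $s\subseteq E$ whose odd-degree vertices form a set $\{v_0\}\triangle\{v\}$ for some $v\in V$. This $v$ is unique, and we denote it by $v(s)$. The neighbors of $s$ are the sets $s\triangle\{e\}$, where $e$ is an edge of $\Gamma$ at $v(s)$.
\end{definition}

Passing to a neighbor moves $v(s)$ across $e$, so $H$ is $d$-regular and bipartite. We write $|H|\le2^{|E|}$ for its number of vertices.

\begin{lemma}\label{lem:sparse}
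The graph $H$ is $(2^w/d)$-sparse.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $\Gamma$. For $\chi\in\{\pm1\}^E$, let $A_\chi$ be $A$ with the two entries of each edge $e$ multiplied by $\chi_e$. Call $\chi$ \emph{good} if $y^\top A_\chi z\le3w\sqrt d$ for all $y,z\in\{\pm1\}^V$, and hence for all $y,z\in[-1,1]^V$. For fixed $y,z$ this form is a signed sum of $dw/2$ numbers of magnitude at most $2$. By Hoeffding's inequality, a uniform $\bm\chi$ fails to be good with probability at most $4^we^{-9w/4}\le2^{-w}$.

Let $\chi$ be good and $y$ a unit vector. Write $y=y'+y''$, where $y''$ keeps the entries of magnitude greater than $d^{1/6}/\sqrt w$. Goodness gives $y'^\top A_\chi y'\le3d^{5/6}$. The vector $|y''|$ of absolute values has at most $w/d^{1/3}$ nonzero entries. Its inner product with each unit eigenvector of $A$ for the eigenvalues $\pm d$ is therefore at most $d^{-1/6}$ in magnitude, and
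\[
\|A_\chi y''\|\le\big\|A|y''|\big\|\le\sqrt2\,d^{5/6}+2\sqrt d\le3.5\,d^{5/6}.
\]
Consequently $y^\top A_\chi y=y'^\top A_\chi y'+(y+y')^\top A_\chi y''\le10d^{5/6}$.

Now let $U$ be a set of at most $2^w/d$ vertices of $H$, and define $y_\chi\in\mathbb R^V$ by
\[
y_\chi(v):=\sum_{s\in U:\,v(s)=v}\ \prod_{e\in s}\chi_e.
\]
Orthogonality of characters gives $\E\|y_{\bm\chi}\|^2=|U|$ and $\E[y_{\bm\chi}^\top A_{\bm\chi}y_{\bm\chi}]=2e(U)$. For every $\chi$ we have $\|y_\chi\|\le|U|$ and $\|A_\chi\|\le d$. Treating good and other signings separately,
\[
2e(U)\le10d^{5/6}|U|+2^{-w}d\,|U|^2\le r|U|.\qedhere
\]
\end{proof}

\subsection{The Control Variables}

A \emph{frame} is a bijection between $[m]$ and $(E\times\zo\times[B])\sqcup[m-2W]$. It gives each $e\in E$ two blocks of $B$ control variables, numbered $0$ and $1$. Given frames $j=1,\dots,N$ and a vertex $s$ of $H$, the \emph{term} $P_{j,s}\subseteq[m]$ consists of block $1$ of each $e\in s$ and block $0$ of each $e\notin s$, in frame $j$. It has size $W$. Write
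\[
S(x):=\{(j,s):P_{j,s}\subseteq x\}.
\]
Let $k_0:=\lfloor m/2\rfloor$. The \emph{band} consists of the $x\in\zo^m$ with $k_0-2L<|x|\le k_0$. A point $x$ of the band is a \emph{vertex point} for $s$ if $S(x)=\{(j,s)\}$ for some $j$. It is an \emph{edge point} for an edge $ss'$ of $H$ if $S(x)=\{(j,s),(j,s')\}$ for some $j$.

We parametrize the points containing a term by strings $\rho\in\zo^{m-W}$. Such a string consists of a pattern $\rho_e\in\zo^B$ for each $e\in E$, and $m-2W$ further bits. The point $x(j,s,\rho)$ is $1$ on $P_{j,s}$, carries $\rho_e$ on the block of $e$ outside $P_{j,s}$, and carries the further bits on the remaining variables. It has weight $W+|\rho|$. Let $R$ be the set of $\rho$ for which this weight is one of the $2L$ levels of the band, and $R_0\subseteq R$ the set for which it is one of the lowest $L$.

A \emph{link} is a triple $(j,ss',\rho)$, where $j\in[N]$, $ss'$ is an edge of $H$, and $\rho\in R_0$. Its \emph{ends} are $x(j,s,\rho)$ and $x(j,s',\rho)$, and its \emph{top} is their union. The link is \emph{clean} if both ends are vertex points and the top is an edge point.

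\begin{lemma}\label{lem:frames}
There are $N$ and a choice of frames such that, with $M:=N|H||R|$,
\begin{enumerate}
\item[(i)] $L2^m/(48\sqrt m)\le M\le L2^m/(8\sqrt m)$;
\item[(ii)] there are at most $M$ vertex and edge points in total;
\item[(iii)] there are at least $dM/6$ links, and at least $7/8$ of them are clean.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta:=\binom{k_0}{W}/\binom mW\le2^{-W}$ and $N:=\lfloor1/(16|H|\theta)\rfloor$. Since $|H|\theta\le2^{|E|-W}\le1/16$, we have $N\ge1/(32|H|\theta)$.

Level $k$ of the band contributes $\binom{m-W}{k-W}$ strings to $R$. For $k=k_0$ this equals $\theta\binom m{k_0}$. The ratio between the contributions of levels $k+1$ and $k$ is
\[
\frac{m-k}{k+1-W}\in\Big[1,\ 1+\frac{3(4L+W)}m\Big].
\]
By \eqref{eq:params} and $L\le\sqrt m/10$, the contributions vary across the band by a factor of at most $e^{0.3}<3/2$. Hence $\frac43L\theta\binom m{k_0}\le|R|\le2L\theta\binom m{k_0}$ and $|R_0|\ge|R|/3$. Together with $2^m/(2\sqrt m)\le\binom m{k_0}\le2^m/\sqrt m$, this proves (i). It also shows that the number of links is $N(d|H|/2)|R_0|\ge dM/6$. Item (ii) holds because each term lies below exactly $|R|$ points of the band.

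Choose the frames independently and uniformly. Fix $j$ and an edge $ss'$ with $s'=s\triangle\{e\}$, and draw $\bm\rho$ uniformly from $R_0$. The top $z$ is obtained from either end by filling one block, so it lies in the band because $B\le L$. A given term of another frame is contained in $z$ with probability at most $\theta$. Thus $z$ contains some term of another frame with probability at most $N|H|\theta\le1/16$.

It remains to consider frame $j$. Let $\Phi\subseteq E$ be the set of edges whose pattern is all ones. Since $|\bm\rho|\le(m-W)/2$, any $i$ given edges all lie in $\Phi$ with probability at most $2^{-Bi}$. By the girth bound, $\Gamma$ has at most $wd^i\le d^{2i}$ cycles of each length $i$ that occurs. So except with probability
\[
2d\cdot2^{-B}+\sum_{i\ge3}d^{2i}2^{-Bi}\le1/16,
\]
the set $\Phi$ contains no cycle and no edge at an endpoint of $e$.

Assume this, and suppose $P_{j,s''}\subseteq z$. Let $t\in\{s,s'\}$ agree with $s''$ on $e$. Then $t\triangle s''\subseteq\Phi$, and the odd-degree vertices of this set are $\{v(t)\}\triangle\{v(s'')\}$. The set has no edge at $v(t)$, so all its degrees are even. It has no cycle, so it is empty. Hence $s''\in\{s,s'\}$. Also $e\notin\Phi$, so neither end of the link contains the term of the other. The link is therefore clean with probability at least $7/8$, and some choice of frames attains this average.
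\end{proof}

We fix these frames from now on.

\subsection{The $\Dyes$ and $\Dno$ Distributions}

Let $\Lambda$ be the disjoint union of two copies of $\Sigma$, one for each side of $H$. We write $\Lambda_s$ for the copy belonging to the side of $s$, and take the label of $s$ from $\Lambda_s$. Each $\lambda\in\Lambda$ owns $1+h+h'$ action bits: one \emph{marker}, $h$ \emph{private} bits and $h'$ \emph{padding} bits. For nonempty $T\subseteq\Lambda$, let $Q_T\subseteq\zo^a$ be the subcube in which
\begin{itemize}
\item the marker of $\lambda$ is $1$ exactly when $\lambda\in T$;
\item the private bits of $\lambda$ are free if $\lambda\in T$, and are $0$ otherwise;
\item the padding bits of $\lambda$ are free if $T=\{\lambda\}$, and are $1$ otherwise.
\end{itemize}
These subcubes are disjoint, and
\begin{equation}\label{eq:join}
\alpha\in Q_T,\ \alpha'\in Q_{T'}\quad\Longrightarrow\quad\alpha\cup\alpha'\in Q_{T\cup T'}.
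\end{equation}
We have $|Q_T|=\omega$ if $|T|=1$, and $|Q_T|=2^{h|T|}$ otherwise. The parameters were chosen so that
\begin{equation}\label{eq:weights}
\sum_{2\le|T|<K}|Q_T|\le2^{2K+h(K-1)}=\omega\qquad\text{and}\qquad2^{(h-1)K}=2^{h-3K}\omega\ge\ell\,2^B\omega.
\end{equation}

Consider the system of Section~\ref{sec:csp} on $H$, with right-hand side $b$. A set $T\subseteq\Lambda$ \emph{blocks} an edge if it contains at least one label from every pair that solves the equation of that edge. The solving pairs form $|\F|$ disjoint complete bipartite graphs, with $K/|\F|$ labels on each side. A blocking set contains a whole side of each, so \emph{every blocking set has a blocking subset of size exactly $K$}.

The \emph{fiber} of a function $f$ at $x\in\zo^m$ is the set $\{\alpha:f(x,\alpha)=1\}$.

\begin{definition}
The function $f_b:\zo^n\to\zo$ has the following fiber at $x$.
\begin{enumerate}
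\item If $x$ is below the band, or is in the band with $S(x)=\emptyset$, the fiber is empty.
\item If $x$ is a vertex point for $s$, the fiber is the union of the $Q_{\{\lambda\}}$ with $\lambda\in\Lambda_s$.
\item If $x$ is an edge point for $ss'$, the fiber is the union of the $Q_T$ such that $|T|=1$, or $|T|>K$, or $|T|=K$ and $T$ does not block $ss'$.
\item Otherwise the fiber is all of $\zo^a$.
\end{enumerate}
A draw from $\Dyes$ is $f_{\bm b}$ for a planted $\bm b$. A draw from $\Dno$ is $f_{\bm b}$ for a uniform $\bm b$.
\end{definition}

\subsection{Distance to Union-Closedness}

\begin{lemma}\label{lem:yes}
Every $f_b$ in the support of $\Dyes$ has $\duc(f_b)\le\eps$.
\end{lemma}

\begin{proof}
Let $(\sigma_s)$ solve the system. We obtain $g$ from $f_b$ by changing only the fibers of vertex and edge points. At a vertex point for $s$, use the union of the $Q_T$ with $\emptyset\ne T\subseteq\Lambda_s\setminus\{\sigma_s\}$. At an edge point for $ss'$, use the union of the $Q_T$ such that
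\[
\emptyset\ne T\subseteq\Lambda\setminus\{\sigma_s,\sigma_{s'}\},\quad\text{or}\quad|T|>K,\quad\text{or}\quad|T|=K\text{ and $T$ does not block }ss'.
\]
In each case the chosen sets $T$ are closed under unions, since any proper superset of a set of size at least $K$ is chosen at an edge point. By \eqref{eq:join}, every fiber of $g$ is union-closed.

Both $|x|$ and $S(x)$ grow with $x$, and the fiber for $s$ is contained in the fiber for any edge $ss'$. So the fibers of $g$ grow with $x$. If $g(x,\alpha)=g(x',\alpha')=1$, then $\alpha$ and $\alpha'$ both lie in the fiber at $x\cup x'$, and hence so does $\alpha\cup\alpha'$. Thus $g$ is union-closed.

A set that avoids both $\sigma_s$ and $\sigma_{s'}$ does not block $ss'$. So each changed fiber differs from the original only on at most two cubes $Q_{\{\lambda\}}$ and on cubes $Q_T$ with $2\le|T|<K$. By \eqref{eq:weights} this is at most $3\omega$ points. Lemma~\ref{lem:frames} now gives
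\[
\duc(f_b)\le\frac{3\omega M}{2^n}\le\frac{3\gamma L}{8\sqrt m}\le\eps.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:no}
If $b$ is sound, then $\duc(f_b)\ge C\eps$.
\end{lemma}

\begin{proof}
Let $g$ be any union-closed function, and let $\err(x)$ be the number of $\alpha$ with $g(x,\alpha)\ne f_b(x,\alpha)$. At a vertex point $x$ for $s$, call $\lambda\in\Lambda_s$ \emph{kept} if $g(x,\cdot)$ equals $1$ on at least half of $Q_{\{\lambda\}}$, and \emph{lost} otherwise. If $\lambda$ is kept, then these $1$-inputs display at least $2^{h-1}$ different patterns on the private bits of $\lambda$.

Suppose $|T|=K$ and each $\lambda\in T$ is kept at some vertex point $x_\lambda$. Choose one such $1$-input for each $\lambda$ and take their union. The union retains all the chosen private patterns. So by \eqref{eq:join} and \eqref{eq:weights},
\begin{equation}\label{eq:forced}
\text{the fiber of $g$ at $\textstyle\bigcup_{\lambda\in T}x_\lambda$ contains at least $\ell\,2^B\omega$ points of $Q_T$.}
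\end{equation}

Call a vertex point $x$ \emph{cheap} if $\err(x)\le\ell\omega/2$. A cheap point loses at most $\ell$ labels, since each loss costs more than $\omega/2$. It also loses at least one. Otherwise \eqref{eq:forced} applies at $x$ with $T=\Lambda_s$, whereas $f_b(x,\cdot)$ vanishes on $Q_T$.

For each $j\in[N]$ and $\rho\in R_0$, assign lists to $H$ as follows. If $x(j,s,\rho)$ is a cheap vertex point, the list of $s$ consists of the labels lost there. Otherwise it is empty. Since $b$ is sound, these lists cover at most a quarter of the edges. Call a link $(j,ss',\rho)$ \emph{bad} if it is clean and the lists for $(j,\rho)$ do not cover $ss'$. By Lemma~\ref{lem:frames}(iii), at least half of all links are bad, so there are at least $dM/12$ bad links.

Consider a bad link with ends $x,x'$ and top $z$. We claim that
\begin{equation}\label{eq:charge}
\frac{\err(x)+\err(x')}d+\frac{\err(z)}{2^B}\ \ge\ \frac{\ell\omega}{2d}.
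\end{equation}
This is immediate unless both ends are cheap. If they are, then no solving pair consists of two lost labels, so the labels kept at $x$ and $x'$ together block $ss'$. Choose a blocking subset $T$ of size $K$. Each end loses a label, so $T$ meets both $\Lambda_s$ and $\Lambda_{s'}$, and \eqref{eq:forced} applies at $x\cup x'=z$. As $f_b(z,\cdot)$ vanishes on $Q_T$, we get $\err(z)\ge\ell2^B\omega$, which proves \eqref{eq:charge}.

A vertex point determines $j$, $s$ and $\rho$, so it is an end of at most $d$ links. An edge point determines $j$, $ss'$ and all but $B$ bits of $\rho$, so it is the top of at most $2^B$ links. Summing \eqref{eq:charge} over the bad links therefore gives $\sum_x\err(x)\ge\ell\omega M/24$. By Lemma~\ref{lem:frames}(i) and $L\ge\eps\sqrt m/\gamma$, the distance from $f_b$ to $g$ is at least
\[
\frac{\ell\omega M}{24\cdot2^n}\ge\frac{\ell\gamma L}{1152\sqrt m}\ge C\eps.\qedhere
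\]
\end{proof}

\subsection{Indistinguishability of the Hard Distributions}

\begin{proof}[Proof of Theorem~\ref{thm:uc}]
By Lemma~\ref{lem:yes}, a correct algorithm accepts a draw from $\Dyes$ with probability at least $2/3$. By Lemmas~\ref{lem:csp}(ii) and~\ref{lem:no}, it accepts a draw from $\Dno$ with probability at most $1/3+o(1)$.

Each value of $f_b$ depends on at most one coordinate of $b$. By Lemmas~\ref{lem:csp}(i) and~\ref{lem:sparse}, any $\lfloor2^w/(2d)\rfloor$ values have the same joint distribution under $\Dyes$ and $\Dno$. Fact~\ref{fact:poly} shows that the algorithm makes $\Omega(2^w/d)$ queries, which is $2^{\Omega_C(\sqrt n/\eps)}$ by \eqref{eq:params}.
\end{proof}

\section{Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $g$ be union-closed. Let $i^+$ and $i^-$ count the edges of the cube along which $g$ increases and decreases, respectively. A $0$-input has at most one $1$-input immediately below it, since it is the union of any two of its lower neighbors \cite{Kar}. Hence $i^-\le2^n$. By Cauchy--Schwarz,
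\[
\frac{i^+-i^-}{2^{n-1}}=\E\big[(2g(\bm x)-1)(2|\bm x|-n)\big]\le\sqrt n.
\]
The total influence $(i^++i^-)/2^{n-1}$ is thus at most $\sqrt n+4$. So $2g-1$ has Fourier weight at most $\eps/4$ above degree $D:=\lceil4(\sqrt n+4)/\eps\rceil$, and $g$ is $(\eps/4)$-close to a polynomial threshold function of degree at most $D$.

These threshold functions have VC dimension at most $\Delta:=\sum_{i\le D}\binom ni$, so by the Sauer--Shelah lemma there are $2^{O(n\Delta)}$ of them. For each one that lies within $\eps/4$ of some union-closed function, select such a function. The selected functions form a set $\mathcal N$ that has a member within $\eps/2$ of every union-closed function.

The algorithm draws $O(n\Delta/\eps^2)=n^{O(\sqrt n/\eps)}$ uniform points and outputs the least empirical distance from $f$ to a member of $\mathcal N$. By Hoeffding's inequality and a union bound, with probability at least $2/3$ all these empirical distances are accurate to within $\eps/2$. The output is then within $\eps$ of $\duc(f)$.
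\end{proof}

\section{Discussion: How Much Tolerance Makes Testing Hard?}\label{sec:disc}

Our yes-functions contain violations, and the method requires this. They agree locally with the no-functions, in which the testers of \cite{CDLb} find violations by local search. The adaptive complexity of standard testing therefore needs a different idea, and remains open for both properties.

Between the two models lies the question of how the complexity depends on the approximation ratio. In Theorem~\ref{thm:uc} the ratio $C$ is arbitrary, but $\eps_0$ decreases very rapidly with $C$, because the action gadget has separate variables for every label.

\begin{question}
For a small constant $\eps$, what is the largest ratio $C(\eps)$ for which distinguishing $\duc(f)\le\eps$ from $\duc(f)\ge C(\eps)\,\eps$ requires $2^{\Omega(\sqrt n)}$ queries?
\end{question}

\end{document}
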